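\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\N}{\mathcal N}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\dv}{div}
\title[Algebraic alignment and concentration at vacuum]
{Algebraic alignment and particle concentration at vacuum in the compressible Navier--Stokes--Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible Navier--Stokes--Vlasov system, large data, vacuum, velocity alignment, Dirac mass}
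\subjclass[2020]{35Q30, 35Q83, 35B40, 76N10}
\begin{document}
\begin{abstract}
We study the compressible Navier--Stokes--Vlasov system with Stokes drag for flows that depend on two space variables. Every finite-energy weak solution aligns: its relative energy is $O(t^{-4\pi\mu/M})$, where $\mu$ is the shear viscosity and $M$ the particle mass. No smallness and no a priori bound on either density is assumed. Exponential alignment, which has been proved under such bounds, is false in general. In a three-dimensional pipe, for all viscosities and all masses, we construct global solutions from smooth data of arbitrarily small relative energy in which a closing vacuum core draws every particle onto the axis. Their energy is bounded below by a power of $t$, and the exponent can be made arbitrarily close to $8\pi\mu/M$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $\Omega$ be a smooth bounded planar domain or the torus $\T^2$. In $\Omega\times\T$, a gas of density $\rho$ and velocity $U$ interacts with a particle distribution $f$ through the Stokes drag:
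\begin{equation}\label{sys}
\begin{cases}
 \rho_t+\dv(\rho U)=0,\\
 (\rho U)_t+\dv(\rho U\otimes U)+\nabla\rho^\gamma
   =\mu\Delta U+(\mu+\lambda)\nabla\dv U+\int_{\R^3}(v-U)f\dd v,\\
 f_t+v\cdot\nabla f+\dv_v\big((U-v)f\big)=0 .
\end{cases}
\end{equation}
The parameters satisfy $\gamma>1$, $\mu>0$ and $\mu+\lambda\ge0$. On the wall, if there is one, $U=0$ and the particles are reflected specularly. We consider solutions that do not depend on the axial coordinate. Accordingly $x\in\Omega$, and we split $U=(u,w)$ and $v=(\xi,\eta)$ in $\R^2\times\R$. Deleting $w$ and $\eta$ gives the planar system. Put $g=\int f\dd\eta$ and $n=\int f\dd v$. The data satisfy
\begin{equation}\label{data}
 0\le\rho_0\in L^\gamma,\qquad \rho_0|U_0|^2\in L^1,\qquad
 0\le(1+|v|^2)f_0\in L^1,\qquad g_0\in L^\infty .
\end{equation}
Let $r>0$ be the mean of $\rho_0$ and let $M=\iint f_0>0$. On the torus we use the frame in which the total momentum is zero. The distance to equilibrium is measured by
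\begin{equation}\label{energy}
 E(t)=\int_\Omega\Big(\frac{\rho|U|^2}2+H(\rho)\Big)\dd x+\frac12\iint|v|^2f\dd x\dd v,
 \qquad H(\rho)=\frac{\rho^\gamma-r^\gamma-\gamma r^{\gamma-1}(\rho-r)}{\gamma-1}.
\end{equation}

In one dimension, with the drag $\rho(u-v)$, Li and Shou \cite{LS} proved exponential alignment for large data. Teng \cite{Teng} extended this to finite-energy data with vacuum. That paper also shows that the particle density converges in $L^3$, and that the vacuum closes at the rate $r^\gamma/\nu$, where $\nu$ is the viscosity. In higher dimensions the known results for \eqref{sys} are conditional or perturbative. Choi \cite{Choi}, improving on \cite{BCHK}, obtained exponential alignment on $\T^3$ for classical solutions of small energy. Vacuum is allowed there, but $\rho$ and $U$ are assumed bounded in $L^\infty$, and $n$ in $L^{3/2}$, uniformly in time. Baradat, Ertzbischoff and Han-Kwan \cite{BEH} proved the stability of constant monokinetic states.

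This leaves two questions: whether alignment holds without such hypotheses, and whether it is always exponential. For the flows considered here, the first answer is yes and the second is no. Write $B_R$ for the disc of radius $R$ about the origin, and set
\begin{equation}\label{param}
 \nu=2\mu+\lambda,\qquad k=\frac{r^\gamma}{\nu},\qquad m=\frac{M}{4\pi\nu},\qquad \alpha=\frac{4\pi\mu}{M}.
\end{equation}

\begin{theorem}\label{main}
\textup{(i)} Every finite-energy weak solution of \eqref{sys}, or of the planar system, with data \eqref{data} satisfies
\begin{equation}\label{upper}
 E(t)\le C(1+t)^{-\alpha}\qquad\text{for a.e. }t>0 .
\end{equation}

\smallskip\noindent\textup{(ii)} Let $\Omega=B_1$, let $\gamma,\mu,\lambda,M$ be arbitrary, and let $r$ be such that $k\le e^{-m}/4$. There are smooth data, with $f_0$ compactly supported and $E(0)$ arbitrarily small, that admit a global solution with the following properties. The gas density is bounded, $u\in L^2_{\rm loc}([0,\infty);W^{1,\infty})$, the energy equality holds, and
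\[
 n(t)\rightharpoonup M\delta_0\quad\text{as }t\to\infty,\qquad E(t)\ge c(1+t)^{-2\alpha/k}.
\]

\smallskip\noindent\textup{(iii)} Let $\Omega=B_1$, $\frac12<k<1$ and $\varepsilon>0$. If $m$ is small in terms of $k$ and $\varepsilon$, there are solutions as in \textup{(ii)} with the energy bound replaced by
\begin{equation}\label{twosided}
 c(1+t)^{-(2+\varepsilon)\alpha}\le E(t)\le C(1+t)^{-(2-\varepsilon)\alpha}.
\end{equation}
\end{theorem}

For given $\mu$ and $M$, the hypotheses of (iii) are met by taking $\lambda$ large and adjusting $r$. Hence the best exponent in \eqref{upper} that depends only on $\mu$ and $M$ lies between $4\pi\mu/M$ and $8\pi\mu/M$. In particular, no positive exponent is valid for all parameters. In (ii) and (iii) we have $\|n(t)\|_p\to\infty$ for every $p>1$, so a uniform bound on the particle density does not follow from smoothness of the data and smallness of $E(0)$.

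For example, start with the gas at rest and a thin vacuum core along the axis. Place the particles in a much thinner tube inside the core, and give them a small mean axial velocity. Within the axisymmetric class no tuning is needed: Proposition~\ref{pipe} imposes only inequalities on the data.

The class of weak solutions is specified in Appendix~\ref{weak}. Part (i) holds for every member of that class, and we construct solutions only for the data in (ii) and (iii). These examples use both vacuum and axial symmetry. Alignment for large data that depend on all three space variables remains open.

\subsection*{Method of proof and related results}
In a cavity of radius $R$ the pressure vanishes, and the ambient pressure $r^\gamma$ is balanced by viscous stress. The velocity there is close to $-kx/2$, so $R\sim e^{-kt/2}$. This is the radial form of the closing rate in \cite{Teng}. The energy of this motion tends to zero, but its strain does not. A particle in the cavity therefore obeys, approximately,
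\begin{equation}\label{osc}
 \ddot X+\dot X+\tfrac k2X=0 .
\end{equation}
For $0<k<1$ all solutions of \eqref{osc} decay at a rate $\kappa>k/2$. The particles reach the axis faster than the gas, and they never leave the cavity.

The particles then form a filament of radius $e^{-\kappa t}$, whose capacity is about $2\pi/(\kappa t)$. If the filament slides along the axis with speed $\bar W$, we expect
\[
 M\bar W'\approx-\frac{2\pi\mu}{\kappa t}\,\bar W,\qquad\text{so that}\qquad \bar W^2\sim t^{-\alpha/\kappa}.
\]
To prove this, we solve the momentum equation in the cavity exactly, including the drag. The gas and the particles then interact only through scalar functions of time. The gas is controlled by an estimate for the effective viscous flux of the type introduced by Hoff \cite{Hoff}. An invariant cone gives the lower bound for the axial motion.

Part (i) expresses that a faster collapse is impossible, since phase volume contracts at a fixed rate. The idea of pairing the linear growth of the entropy with Trudinger's inequality is due to Danchin and Shou \cite{DS}. They obtained algebraic decay in this way for incompressible flows on $\T^2$. For the pressure we use a Bogovskii corrector, following Fang, Zi and Zhang \cite{FZZ} and, for unbounded densities, Peng and Shi \cite{PS}. We apply it to a bounded concave function of $\rho$ and give it a weight of order $1/t$. This covers every $\gamma>1$ and keeps Moser's constant in the exponent. See also \cite{HKMM} for incompressible flows on $\T^3$ near equilibrium, and \cite{CS} for a locally averaged drag.

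Section~\ref{lemmas} contains the capacity bounds and the analysis of the cavity. Section~\ref{alldata} proves (i), and Section~\ref{axis} proves (ii) and (iii). Appendix~\ref{construction} gives the weak formulation, the construction and the energy equality. Appendix~\ref{periodic} treats the torus.

\section{Capacity bounds and the flow in a cavity}\label{lemmas}
A vector field is called radial if it is a scalar function of $|x|$ times $x$. Such a field is curl free, so the viscous term in \eqref{sys} reduces to $\nu\nabla\dv u$. We write $p=\rho^\gamma$, $P=r^\gamma$, $h_0=k/2$ and $F=\int(\xi-u)g\dd\xi$.

\begin{lemma}[Capacity bounds]\label{cap}
Let $n\ge0$ have mass $M$. If $\psi\in H^1_0(\Omega)$, or if $\psi\in H^1(\T^2)$ has mean zero, then
\begin{equation}\label{cap1}
 \int n\psi^2\le\frac M{4\pi}\log\frac{C_\Omega\|n\|_2^2}{M^2}\int|\nabla\psi|^2 .
\end{equation}
If $n$ is supported in $\overline{B_s}$ and $\psi\in H^1_0(B_s)$ is radial, then
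\begin{equation}\label{cap2}
 \int n\psi^2\le\frac M{2\pi}\log\Big(\frac sM\int\frac n{|x|}\Big)\int_{B_s}|\nabla\psi|^2,
 \qquad \int\frac n{|x|}\le2\sqrt{\pi M\|n\|_\infty}.
\end{equation}
\end{lemma}
\begin{proof}
Normalize $\|\nabla\psi\|_2=1$. Moser's inequality \cite{Moser}, and its version on compact surfaces \cite{Fontana}, state that $\int e^{4\pi\psi^2}\le C_\Omega$. Two applications of Jensen's inequality give
\[
 4\pi\int n\psi^2\le\int n\log\frac nM+M\log\int e^{4\pi\psi^2}\le M\log\frac{C_\Omega\|n\|_2^2}{M^2}.
\]
In the radial case Cauchy--Schwarz gives $2\pi\psi(x)^2\le\log(s/|x|)$, and Jensen's inequality applies again. For fixed $M$ and $\|n\|_\infty$, the integral of $n/|x|$ is largest when $n$ is constant on a centered disc. This is the last bound.
\end{proof}

Suppose now that $g_0$ is bounded, compactly supported and invariant under $(x,\xi)\mapsto(Ox,O\xi)$ for $O\in O(2)$. We label particles by the points of $\Sigma=\operatorname{supp}g_0$, with the measure $\dd\sigma=g_0\dd x\dd\xi$. A \emph{configuration} is a continuous $O(2)$-equivariant map $(X,V):\Sigma\to\R^4$ that carries $\sigma$ to a bounded density $g$. Define
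\[
 \Gamma(x,x')=\frac{x\otimes x'}{\max(|x|,|x'|)^2},\qquad
 \Gamma_Xy=\frac1{4\pi\nu}\int_\Sigma\Gamma(X,X')\,y'\dd\sigma',\qquad I(X)=\int_\Sigma\frac{\dd\sigma}{|X|},
\]
with $\Gamma(0,0)=0$. Primes denote evaluation at the variable of integration. Operator norms are taken on bounded maps $y:\Sigma\to\R^2$ with the supremum norm.

\begin{lemma}[The velocity in a cavity]\label{cavity}
For configurations $(X,V)$ and $(\tilde X,\tilde V)$,
\begin{equation}\label{gamma}
 \|\Gamma_X\|\le m,\qquad \|(1+\Gamma_X)^{-1}\|\le1+m,\qquad
 \|\Gamma_X-\Gamma_{\tilde X}\|\le CI(X)\|X-\tilde X\|_\infty .
\end{equation}
For $h\in\R$ set
\begin{equation}\label{uh}
 y=(1+\Gamma_X)^{-1}(V+hX),\qquad u^h(x)=-hx+\frac1{4\pi\nu}\int_\Sigma\Gamma(x,X)\,y\dd\sigma .
\end{equation}
Then $u^h$ is radial, $\|\nabla u^h\|_\infty\le C(|h|+I(X)\|y\|_\infty)$, $y=V-u^h(X)$, and
\begin{equation}\label{inner}
 -\nu\nabla\dv u^h=\int(\xi-u^h)g\dd\xi\qquad\text{in }\R^2 .
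\end{equation}
If $R>\|X\|_\infty$, then on $|x|=R$ we have $\dv u^h=-2h$ and $u^h=\big(\ell_0-(1-\ell_1)h\big)x$, where
\begin{equation}\label{ell}
 \ell_0=\frac1{4\pi\nu R^2}\int X\cdot(1+\Gamma_X)^{-1}V\dd\sigma,\qquad
 \ell_1=\frac1{4\pi\nu R^2}\int X\cdot(1+\Gamma_X)^{-1}X\dd\sigma .
\end{equation}
\end{lemma}
\begin{proof}
We have $\Gamma(x,x')=e^{-|\log|x|-\log|x'||}\,\frac x{|x|}\otimes\frac{x'}{|x'|}$. Thus $|\Gamma|\le1$, which gives the first bound. The function $e^{-|\cdot|}$ is positive definite, so $\Gamma_X$ is self-adjoint and nonnegative on $L^2(\sigma)$. If $(1+\Gamma_X)y=y_*$, it follows that $\|y\|_{L^2}\le\|y_*\|_{L^2}$. Cauchy--Schwarz then gives $\|\Gamma_Xy\|_\infty\le m\|y_*\|_\infty$, and the second bound follows.

The kernel is homogeneous of degree zero on $\R^4$ and Lipschitz on the unit sphere. Therefore
\begin{equation}\label{kernel}
 |\Gamma(x,x')-\Gamma(\tilde x,\tilde x')|\le C\,\frac{|x-\tilde x|+|x'-\tilde x'|}{\max(|x|,|x'|)} .
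\end{equation}
This proves the third bound and the estimate for $\nabla u^h$.

The identity $y=V-u^h(X)$ restates the definition of $y$. By equivariance, the right side of \eqref{inner} is a radial field $F=F_{\rm r}(|x|)x/|x|$. The divergence in $x$ of $x/\max(|x|,|x'|)^2$ is $2|x'|^{-2}\mathbf 1_{\{|x|<|x'|\}}$. Hence
\[
 \nu\dv u^h(x)=-2\nu h+\int_{|x|}^\infty F_{\rm r}(z)\dd z ,
\]
which proves \eqref{inner}. The values on $|x|=R$ are read off from this formula and \eqref{uh}.
\end{proof}

We consider two regimes, corresponding to real and complex characteristic roots in \eqref{osc}. In both, $a>0$ is the initial size of the cloud.

\smallskip\noindent\textup{(A)} $k\le e^{-m}/4$, and $\Sigma\subset\{a/2\le|x|\le a,\ |\xi+\frac98h_0x|\le\frac1{16}h_0|x|\}$. We set
\[
 \kappa=h_0+\tfrac14h_0^2,\qquad \theta=\tfrac43h_0-\kappa .
\]

\noindent\textup{(B)} $\frac12<k<1$, $\Sigma\subset\{|x|\le a,\ |\xi|\le a\}$, and $g_0\le Ma^{-4}$. We set
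\[
 \kappa=\tfrac12-C_km,\qquad\theta=1-2\kappa ,
\]
where $C_k$ is the constant in \eqref{ampl} below and depends only on $k$. We require $m\le1$ to be so small that $\kappa\ge3/7$ and $4\kappa>1+k$.

\smallskip In both regimes $2\kappa>k$ and $0<3\theta\le\kappa$.

\begin{lemma}[Trapping]\label{trap}
In either regime there are $\delta_0\in(0,\frac12]$ and $c,C,C_0>0$, independent of $a$ and $T$, with the following property. Let $h\in L^\infty(0,T)$ satisfy $\int_0^T|h-h_0|\le\delta_0$. Let $(X,V)$ start from the identity and solve
\begin{equation}\label{char}
 \dot X=V,\qquad\dot V=u^h(X)-V .
\end{equation}
Then on $[0,T]$,
\begin{equation}\label{trapped}
 |X|+|V|\le s(t):=C_0ae^{-\kappa t},\qquad sI(X)\le Ce^{\theta t},\qquad
 s^2\|\dot\Gamma_X\|\le Ca^2e^{-(k+c)t}.
\end{equation}
Here $\|\dot\Gamma_X\|$ is the local Lipschitz constant of $t\mapsto\Gamma_{X(t)}$.
\end{lemma}
\begin{proof}
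\emph{Regime} (B). Let $\mathcal A(t)$ be the supremum over $\Sigma$ of the norm
\[
 \big(|V+X/2|^2+(h_0-\tfrac14)|X|^2\big)^{1/2}.
\]
The flow of \eqref{osc} multiplies this norm by exactly $e^{-t/2}$. Equation \eqref{char} reads $\dot V=-V-h_0X-(h-h_0)X+\Gamma_Xy$. Duhamel's formula and \eqref{gamma} give
\begin{equation}\label{ampl}
 e^{t/2}\mathcal A(t)\le\mathcal A(0)+C_k\int_0^t\big(m+|h-h_0|\big)e^{t'/2}\mathcal A(t')\dd t' .
\end{equation}
Gronwall's inequality proves the first bound in \eqref{trapped}. The phase flow has Jacobian $e^{-2t}$, so $\|n\|_\infty\le\pi s^2e^{2t}Ma^{-4}$. By \eqref{cap2}, $sI(X)\le Cs^2e^ta^{-2}\le Ce^{\theta t}$. Finally \eqref{gamma} gives $\|\dot\Gamma_X\|\le CsI(X)$, and $2\kappa-\theta=4\kappa-1>k$.

\smallskip\noindent\emph{Regime} (A). Here $m$ may be large, and we use the maximum principle. In complex notation put $V/X=-\zeta+i\omega$, and write $u^h=-\Psi(|x|)x$. Then
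\begin{equation}\label{riccati}
 \dot\zeta=\zeta^2-\omega^2-\zeta+\Psi(|X|),\qquad\dot\omega=-(1-2\zeta)\omega .
\end{equation}
Since $h_0\le1/8$, we have initially $h_0+\frac12h_0^2\le\zeta\le\frac54h_0$ and $|\omega|\le h_0/16$. We work on the maximal interval on which $\kappa\le\zeta\le\frac43h_0$ for all particles. There $X\ne0$ and $|\omega|$ does not increase.

Let $\Delta_4=\partial_z^2+3z^{-1}\partial_z$ be the radial Laplacian of $\R^4$. Equation \eqref{inner} becomes
\[
 \nu\Delta_4\Psi=n(\Psi-\bar\zeta),\qquad\Psi(\infty)=h,
\]
where $\bar\zeta$ is the mean of $\zeta$ over the particles at a given position. Let $\varphi$ be the regular solution of $\nu\Delta_4\varphi=n\varphi$ with $\varphi(\infty)=1$. It is positive and nondecreasing, so
\[
 \nu z^3\varphi'(z)\le\varphi(z)\int_0^zn(z')z'^3\dd z' .
\]
Integrating $\varphi'/\varphi$ gives $e^{-m}\le\varphi\le1$. Comparison with the solutions for constant $\bar\zeta$ yields
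\[
 \varphi h+(1-\varphi)\min_\Sigma\zeta\le\Psi\le\varphi h+(1-\varphi)\max_\Sigma\zeta .
\]

The two extrema of $\zeta$ are Lipschitz in time. At almost every time their derivatives are given by \eqref{riccati} at an extremal particle. If $\max\zeta\in[\frac54h_0,\frac43h_0]$, the assumption $h_0\le e^{-m}/8$ gives
\[
 (\max\zeta)'\le\tfrac{16}9h_0^2-\tfrac14e^{-m}h_0+|h-h_0|\le|h-h_0| .
\]
If $\min\zeta\in[\kappa,h_0+\frac12h_0^2]$, then
\[
 (\min\zeta)'\ge h_0^2-\tfrac1{256}h_0^2-\tfrac12h_0^2-|h-h_0|\ge-|h-h_0| .
\]
With $\delta_0=h_0^2/8$, neither $\kappa$ nor $\frac43h_0$ is reached. Thus on all of $[0,T]$,
\[
 \tfrac a2e^{-4h_0t/3}\le|X|\le ae^{-\kappa t},\qquad|V|\le|X| .
\]
This gives the first two bounds in \eqref{trapped}. By \eqref{kernel} it also gives $\|\dot\Gamma_X\|\le C$, and the third bound follows from $2\kappa>k$.
\end{proof}

\section{Alignment for arbitrary data}\label{alldata}
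Let $\Omega$ be a bounded domain and fix a weak solution. Constants in this section may depend on the data. The dissipation is
\begin{equation}\label{diss}
 D=\int\big(\mu|\nabla U|^2+(\mu+\lambda)|\dv u|^2\big)\dd x+\iint|v-U|^2f\dd x\dd v,
\end{equation}
and $E'+D\le0$ in distributions. We write $\tau=1+t$.

\subsection{The kinetic energy}
For fixed $n$ and $\|g\|_\infty$, the second moment in $\xi$ is smallest when $g$ is constant on a centered disc. Hence $n^2\le2\pi\|g\|_\infty\int|\xi|^2g\dd\xi$, and \eqref{gbound} gives $\|n(t)\|_2^2\le Ce^{2t}$. Applying \eqref{cap1} to each component of $U$, we obtain
\[
 \int n|U|^2\le\Big(\frac{2t}\alpha+C\Big)\mu\int|\nabla U|^2 .
\]
The triangle inequality in $L^2(f)$ and Cauchy--Schwarz in $\R^2$ now give $\iint|v|^2f\le(1+2t/\alpha+C)D$. For the gas, Sobolev's inequality gives $\int\rho|U|^2\le\|\rho\|_\gamma\|U\|_{2\gamma'}^2\le CD$, with $\gamma'=\gamma/(\gamma-1)$. Therefore
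\begin{equation}\label{kin}
 E-\int H(\rho)\le\Big(\frac\tau\alpha+C\Big)D .
\end{equation}

\subsection{The internal energy}
Let $b=b(\rho)=\rho/(r+\rho)$, and let $\bar b$ be its spatial mean. Comparing the two sides at $\rho=0$, at $\rho=r$ and at infinity shows that
\[
 (p-P)(b-b(r))\ge cH(\rho),\qquad|b-b(r)|^2\le CH(\rho).
\]
The function $b$ is concave and $p$ is convex. Thus $b(r)-\bar b$ and $\int(p-P)$ are both nonnegative, and
\begin{equation}\label{cov}
 \int p\,(b-\bar b)=\int(p-P)(b-b(r))+(b(r)-\bar b)\int(p-P)\ge c\int H(\rho).
\end{equation}

We use the Bogovskii operator $\mathcal B$; see \cite[Theorem 10.11]{FN}. It is a right inverse of the divergence on functions of mean zero, and it preserves $C_c^\infty$. For $1<q<\infty$ it is bounded from $L^q$ to $W^{1,q}_0$, and $\|\mathcal B\dv\mathbf a\|_q\le C_q\|\mathbf a\|_q$ when the divergence is taken with zero boundary flux.

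Put $Z=\mathcal B[b-\bar b]$. The renormalized continuity equation is $b_t+\dv(bu)=(b-\rho b')\dv u$. Since $H^1\subset L^q$ for every finite $q$, we get
\begin{equation}\label{Z}
 \|Z\|_{W^{1,q}}\le C_q,\qquad\|Z\|_{H^1}\le C\sqrt E,\qquad\|Z_t+u\cdot\nabla Z\|_q\le C_q\sqrt D .
\end{equation}
Test the transverse momentum equation with $Z$. To justify this, mollify $b-\bar b$ in time, and then approximate it in space by uniformly bounded $C_c^\infty$ functions of mean zero. The pressure term converges by dominated convergence. The other terms converge because $\rho u$ and $\rho u\otimes u$ lie in $L^2_tL^{q_0}_x$ for some $q_0>1$, and $F\in L^2_tL^1_x$, on finite time intervals. For $J=\int\rho u\cdot Z$ the result is
\[
 J'=\int p\,(b-\bar b)+\int\rho u\cdot(Z_t+u\cdot\nabla Z)
 -\int\big(\mu\nabla u:\nabla Z+(\mu+\lambda)\dv u\,\dv Z\big)+\int F\cdot Z .
\]
By \eqref{Z} with $q=2\gamma'$, the second and third integrals are bounded by $C\sqrt{ED}$. Similarly $|J|\le CE$.

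For the drag, \eqref{cap1} would cost a factor $\tau$ and change the exponent. We use instead $\|F\|_1\le\sqrt{MD}$ and the inequality
\[
 \|Z\|_\infty\le C\sqrt{\log(e/\epsilon)}\,\|Z\|_{H^1}+\epsilon\|Z\|_{W^{1,4}},\qquad0<\epsilon\le1 .
\]
It follows by extending $Z$ to the plane and splitting at frequency $C\epsilon^{-2}$; compare \cite{BW}. Choose $\epsilon=\tau^{-\alpha}$. With \eqref{cov} and Young's inequality,
\begin{equation}\label{int}
\begin{aligned}
 \int H(\rho)&\le C_1J'+C\sqrt{ED\log(e\tau)}+C\tau^{-\alpha}\sqrt D\\
 &\le C_1J'+\tau^{-1/2}E+C\tau^{3/4}D+\tau^{-2\alpha}.
\end{aligned}
\end{equation}

\subsection{Decay and the limiting density}
Add \eqref{kin} and \eqref{int}. With $\vartheta=(\tau/\alpha+C\tau^{3/4})^{-1}$ this gives
\[
 \vartheta(1-\tau^{-1/2})E\le D+C_1\vartheta J'+\vartheta\tau^{-2\alpha}.
\]
We have $\vartheta=\alpha/\tau+O(\tau^{-5/4})$ and $|\vartheta'|\le C\tau^{-2}$. The function $\mathcal L=E-C_1\vartheta J$ equals $(1+O(\tau^{-1}))E$. For large $t$ it therefore satisfies
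\[
 \mathcal L'\le\Big(-\frac\alpha\tau+C\tau^{-5/4}\Big)\mathcal L+C\tau^{-2\alpha-1}
\]
in distributions. Gronwall's inequality shows that $\tau^\alpha\mathcal L$ is bounded. This proves Theorem~\ref{main}\,(i) in a bounded domain. The argument is unchanged when $w$ and $\eta$ are absent.

\begin{corollary}\label{limit}
If $M<2\pi\mu$, there is a measure $n_\infty$ of mass $M$ on $\overline\Omega$ such that, for a.e.\ $t$,
\[
 W_1\big(f(t),n_\infty\otimes\delta_{v=0}\big)\le C(1+t)^{1-\alpha/2},
\]
where $W_1$ is the Wasserstein distance of order one.
\end{corollary}
\begin{proof}
The kinetic equation gives $|\frac{\mathrm d}{\mathrm dt}\int\psi n|\le\|\nabla\psi\|_\infty\sqrt{2ME}$ for $\psi\in C^1(\overline\Omega)$. Since $\alpha>2$, the right side is integrable in time, so $n(t)$ converges in $W_1$ at the stated rate. Moreover $W_1(f,n\otimes\delta_{v=0})\le\sqrt{2ME}$.
\end{proof}

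\section{Concentration on the axis}\label{axis}
Let $\Omega=B_1$. We take $\rho_0$ radial with mean $r$, equal to zero on $B_{R_0}$, and with $0<\rho_0\le2r$ for $|x|>R_0$. The field $u_0\in H^1_0$ and the function $w_0\in L^2$ are radial. The distribution $f_0$ is bounded, compactly supported and $O(2)$-invariant in $(x,\xi)$. Its mean axial velocity is $\bar\eta=M^{-1}\iint\eta f_0$.

\begin{proposition}\label{pipe}
Let the parameters and $g_0$ be in regime \textup{(A)} or \textup{(B)}. There is $\delta>0$, depending only on $\gamma,\mu,\lambda,M,r$, with the following property. Assume
\begin{gather}
 \big(\|\rho_0-r\|_2^2+\|\nabla u_0\|_2^2\big)\log(e/R_0)\le\delta^2,\qquad a\le\delta R_0,\label{small}\\
 \bar\eta>0,\qquad\int\rho_0w_0^2+\iint(\eta-\bar\eta)^2f_0\le\tfrac14M\bar\eta^2 .\label{drift}
\end{gather}
Then \eqref{sys} has a global weak solution satisfying the energy equality, with $\rho\le2er$ and $u\in L^2_{\rm loc}([0,\infty);W^{1,\infty})$. Its vacuum set is a disc $B_{R(t)}$, and $e^{kt}R(t)^2$ has a positive limit. The particles lie in $|x|\le s(t)<R(t)$, and
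\begin{equation}\label{rates}
 c(1+t)^{-\alpha/\kappa}\le E(t)\le C(1+t)^{-\alpha/(\kappa+\theta)},\qquad
 \iint\eta f(t)\ge c(1+t)^{-\alpha/(2\kappa)} .
\end{equation}
\end{proposition}

The constants in \eqref{rates} depend on the data. In the proof, $c$ and $C$ depend only on $\gamma,\mu,\lambda,M,r$.

\subsection{Reduction to the gas region}
The transverse motion does not involve $w$ or $\eta$. We look for a solution with $\rho=0$ and $u=u^{h(t)}$ in $B_{R(t)}$. By Lemma~\ref{cavity}, continuity of the velocity and of the normal stress leads to the problem
\begin{equation}\label{reduced}
\begin{cases}
 \rho_t+\dv(\rho u)=0,\quad\rho\dot u=\nabla(\nu\dv u-p)&\text{for }R<|x|<1,\\
 u=\phi x,\quad\nu\dv u-p=-2\nu h&\text{on }|x|=R,\\
 \dot R=\phi R,\quad\phi=\ell_0-(1-\ell_1)h,
\end{cases}
\end{equation}
with $u=0$ on $|x|=1$, coupled to \eqref{char} and \eqref{ell}. Here $\dot u=u_t+u\cdot\nabla u$. Lemma~\ref{local} provides a local solution and a continuation criterion.

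Let $\tilde u$ be the gas velocity extended by $\phi x$ in the cavity, and put $d=\dv\tilde u$. Then $\int d=0$ and $\|\nabla\tilde u\|_2=\|d\|_2$. Define $G=\nu d-p+P$ in the gas. Extend it to the cavity by its boundary value $2\nu(h_0-h)$. On the whole disc,
\begin{equation}\label{flux}
 \rho\dot u=\nabla G,\qquad\nu d=G+p-P+j,\qquad j=2\nu(\ell_0+\ell_1h)\mathbf 1_{B_R}.
\end{equation}
We write $|\ell|=|\ell_0|+|\ell_1|$ and $|\dot\ell|=|\dot\ell_0|+|\dot\ell_1|$, and set
\[
 \N=\|d\|_2^2+\|\rho-r\|_2^2,\qquad\mathcal D=\|d\|_2^2+\|\nabla G\|_2^2 .
\]
The contribution of the cavity to $\N$ gives
\begin{equation}\label{bubble}
 R^2(1+\phi^2)\le C\N .
\end{equation}
At $t=0$, the value of $d$ in the cavity is the mean of $\dv u_0$ there. Hence \eqref{small} gives $\N(0)\log(e/R_0)\le\delta^2$.

\subsection{Decay of the transverse motion}
Consider an interval of existence $[0,T]$ on which
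\begin{equation}\label{boot}
 \int_0^T\|G\|_\infty\dd t\le2\nu\delta_0,\qquad\big|\log(R/R_0)+h_0t\big|\le1 .
\end{equation}
We show that both bounds improve when $\delta$ is small.

Along a gas path, $\nu\frac{\mathrm d}{\mathrm dt}\log\rho=P-p-G$. The right side is at most $\|G\|_\infty$ when $\rho\ge r$, so $\rho\le2er$. On this range $H(\rho)$, $(p-P)^2$ and $(p-P)(\rho-r)$ are all comparable to $(\rho-r)^2$.

Since $2\nu|h-h_0|\le\|G\|_\infty$, Lemma~\ref{trap} applies. It gives $s/R\le C\delta e^{-ct}$, so the particles stay inside the cavity. We also have $|\dot V|\le C(1+|h|)s$ and $|\phi|\le C(1+|h|)$. Differentiating \eqref{ell} and using \eqref{trapped}, we find
\begin{equation}\label{ellbound}
 |\ell|\le C\delta^2e^{-ct},\qquad|\dot\ell|\le C\delta^2(1+|h|)e^{-ct},\qquad\int_0^T|\dot\ell|\le C\delta^2 .
\end{equation}
In particular $|h|\le C(1+|\phi|)$, and \eqref{bubble} gives $\|j\|_2\le C\delta^2\sqrt\N$.

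Multiply the second identity in \eqref{flux} by $\rho-r$ and integrate. This function has mean zero, so Poincar\'e's inequality applies to the term containing $G$. We obtain $\|\rho-r\|_2\le C(\sqrt{\mathcal D}+\delta^2\sqrt\N)$. For small $\delta$ it follows that
\begin{equation}\label{coercive}
 \N\le C\mathcal D .
\end{equation}

The transverse energy of the gas is $E_{\rm g}=\int(\frac12\rho|u|^2+H(\rho))$. It lies between $c\|\rho-r\|_2^2$ and $C\N$. By \eqref{flux},
\begin{equation}\label{Eg}
 E_{\rm g}'=-\int(G+p-P)\,d\le-\nu\|d\|_2^2+C\delta^2\N .
\end{equation}
At the next order we use
\begin{equation}\label{Phi}
 \Phi=\int_{|x|>R}\Big(\frac\nu2d^2-p\,d\Big)\dd x+\frac{2\pi\nu R^2}{1-\ell_1}\big(\phi^2-2\ell_0\phi\big).
\end{equation}
Since $d=2\phi$ in the cavity, $\Phi=\frac\nu2\|d\|_2^2-\int(p-P)\,d+O(\delta^2\N)$. In the gas $|d|\le C(1+|G|)$. Inequality \eqref{Phiineq} of Lemma~\ref{local} therefore gives
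\begin{equation}\label{hoff}
 \Phi'+c\|\nabla G\|_2^2\le C\|d\|_2^2+C\big(\|G\|_\infty+|\dot\ell|\big)\N .
\end{equation}

Choose $K$ large, and then $\delta$ small. The function $\mathcal K=\Phi+KE_{\rm g}$ is comparable to $\N$, and \eqref{coercive}--\eqref{hoff} give
\[
 \mathcal K'+c(\mathcal K+\mathcal D)\le C\big(\|G\|_\infty+|\dot\ell|\big)\mathcal K .
\]
The integral of the coefficient on the right is bounded by \eqref{boot} and \eqref{ellbound}. Thus
\begin{equation}\label{decay}
 e^{ct}\N(t)+\int_0^te^{ct'}\mathcal D(t')\dd t'\le C\N(0).
\end{equation}

The function $G$ is radial and constant on $B_R$, and $\|G\|_2\le C\sqrt\N$ by \eqref{flux}. Cauchy--Schwarz along a radius gives
\[
 \|G\|_\infty\le C\|G\|_2+C\sqrt{\log(1/R)}\,\|\nabla G\|_2\le C\big((\log(e/R_0)+t)\,\mathcal D\big)^{1/2}.
\]
By \eqref{decay} and \eqref{small}, $\int_0^T\|G\|_\infty\le C\delta$. Moreover
\begin{equation}\label{radius}
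 \log(R/R_0)+h_0t=\int_0^t(h_0-h+\ell_0+\ell_1h)\dd t' ,
\end{equation}
and the integrand has $L^1$ norm at most $C\delta$. Both bounds in \eqref{boot} are therefore strict for small $\delta$. By continuity they hold on the whole interval of existence.

On bounded time intervals these estimates control $1/R$, $\int\|d\|_\infty\dd t$, $\|\nabla\tilde u\|_2$ and $|X|+|V|$, and they give $|\ell|\le1/2$. By Lemma~\ref{local} the solution is global. The integral in \eqref{radius} converges, so $e^{kt}R^2$ has a positive limit. By \eqref{trapped} and \eqref{decay}, the transverse part of $E$ decays exponentially.

\subsection{The axial motion}
Let $W$ be the axial velocity of a particle. From now on we label particles by $(x,v)$, with the measure $f_0\dd x\dd v$. For pairs $\bw=(w,W)$ define the quadratic forms
\begin{equation}\label{forms}
 \|\bw\|^2=\int\rho w^2+\iint W^2f_0,\qquad
 \mathfrak d(\bw,\bw)=\mu\int|\nabla w|^2+\iint\big(W-w(X)\big)^2f_0 ,
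\end{equation}
and let $\langle\cdot,\cdot\rangle$ be the bilinear form of the first. Appendix~\ref{axial} constructs the axial solution, with $w$ radial. It satisfies
\begin{equation}\label{axeq}
 \frac{\mathrm d}{\mathrm dt}\langle\bw,\be\rangle=-\mathfrak d(\bw,\be)+\langle\bw,\dot\be\rangle,\qquad
 \frac12\frac{\mathrm d}{\mathrm dt}\|\bw\|^2=-\mathfrak d(\bw,\bw)
\end{equation}
for Lipschitz test pairs $\be$. The dot denotes differentiation along the gas and particle paths.

We compare $\bw$ with the capacitary potential of the disc that contains the particles. Put
\[
 L=\log\frac1{s}=L_0+\kappa t,\qquad\chi=\min\Big\{1,\frac1L\log\frac1{|x|}\Big\},\qquad
 \bw_*=(\chi,1),\qquad\be=\frac{\bw_*}{\|\bw_*\|}.
\]
Since $s(0)\le C_0\delta$, we can make $L_0$ as large as we wish by decreasing $\delta$. We have $M\le\|\bw_*\|^2\le M+CL^{-2}$ and $\mathfrak d(\bw_*,\bw_*)=2\pi\mu/L$. Hence $\beta=\mathfrak d(\be,\be)$ satisfies
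\begin{equation}\label{beta}
 \frac{2L}\alpha\le\frac1\beta\le\frac{2L}\alpha+C .
\end{equation}
In the gas, $\dot\chi=-\kappa\chi/L-u\cdot x/(L|x|^2)$. A radial field satisfies $|u|/|x|\le|\nabla u|$. Therefore
\begin{equation}\label{edot}
 \|\dot\be\|\le\frac{\|\dot\bw_*\|}{\|\bw_*\|}\le C\Big(\frac1{L^2}+\frac{\sqrt\N}L\Big)\le\frac\beta2
\end{equation}
for small $\delta$. By \eqref{decay}, $\|\dot\be\|$ is integrable on $(0,\infty)$.

Decompose $\bw=\varsigma\be+\by$ with $\varsigma\in\R$ and $\mathfrak d(\by,\be)=0$, and write $\by=(\psi,\Xi)$. Since $\chi(X)=1$, we have $\mathfrak d(\by,\bw_*)=2\pi\mu\,\psi(s)/L$. Thus $\psi$ vanishes on $|x|=s$. By \eqref{cap2} and \eqref{trapped},
\[
 \int n\psi^2\le\Big(\frac{2\theta t}\alpha+C\Big)\mu\int|\nabla\psi|^2 .
\]
We estimate $\Xi$ by the triangle inequality, as in \eqref{kin}, and $\int\rho\psi^2$ by Poincar\'e's inequality. This gives
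\begin{equation}\label{gap}
 \|\by\|^2\le\Lambda\,\mathfrak d(\by,\by),\qquad\Lambda=\frac{2\theta t}\alpha+C,\qquad
 3\beta\Lambda\le\frac{3\theta t+C}{\kappa t+L_0}\le1 .
\end{equation}
The last step uses $3\theta\le\kappa$ and the size of $L_0$.

Inequality \eqref{gap} says that $\by$ is dissipated faster than $\be$. To use this, consider
\[
 Q=2\langle\bw,\be\rangle^2-\|\bw\|^2=\|\bw\|^2-2\operatorname{dist}(\bw,\R\be)^2 .
\]
The second expression shows that $Q\le\|\bw\|^2\le Q+2\|\by\|^2$. We have $\mathfrak d(\bw,\be)=\beta\varsigma$ and $\mathfrak d(\bw,\bw)=\beta\varsigma^2+\mathfrak d(\by,\by)$. By \eqref{axeq},
\begin{align*}
 \tfrac12Q'&=-2\beta\varsigma\big(\varsigma+\langle\by,\be\rangle\big)+\beta\varsigma^2+\mathfrak d(\by,\by)
      +2\langle\bw,\be\rangle\langle\bw,\dot\be\rangle\\
 &=-\beta\big(\|\bw\|^2-\|\by\|^2\big)+\mathfrak d(\by,\by)+2\langle\bw,\be\rangle\langle\bw,\dot\be\rangle\\
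 &\ge-\big(\beta+2\|\dot\be\|\big)\big(Q+2\|\by\|^2\big)+4\beta\|\by\|^2\\
 &\ge-\big(\beta+2\|\dot\be\|\big)Q .
\end{align*}
The first inequality uses \eqref{gap}, and the second uses \eqref{edot}.

Initially $\|\bw\|^2\ge M\bar\eta^2$, while \eqref{drift} gives $\|\bw-\bar\eta\bw_*\|\le\bar\eta(\frac12\sqrt M+C/L_0)$. So $Q(0)>0$ when $L_0$ is large. Integrating the differential inequality and using \eqref{beta}, we obtain
\begin{equation}\label{lower}
 \|\bw(t)\|^2\ge Q(t)\ge c\,Q(0)\Big(\frac{L_0}{L_0+\kappa t}\Big)^{\alpha/\kappa}.
\end{equation}
In the other direction, $\|\bw\|\le|\varsigma|+\|\by\|$ and Cauchy--Schwarz give
\[
 \|\bw\|^2\le(\beta^{-1}+\Lambda)\,\mathfrak d(\bw,\bw)\le\frac2\alpha\big((\kappa+\theta)t+L_0+C\big)\,\mathfrak d(\bw,\bw).
\]
With \eqref{axeq} this yields $\|\bw\|^2=O(t^{-\alpha/(\kappa+\theta)})$. The energy $E$ is the sum of $\frac12\|\bw\|^2$ and its transverse part. This proves both energy bounds in \eqref{rates}.

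Finally, $Q>0$ implies $|\langle\bw,\bw_*\rangle|\ge\sqrt{M/2}\,\|\bw\|$. This product differs from $\iint\eta f$ by $\int\rho w\chi$, which is at most $C\|\bw\|/L$ in absolute value. Hence $|\iint\eta f|\ge c\|\bw\|>0$. The axial momentum of the particles is continuous and initially positive, so \eqref{lower} gives the last bound in \eqref{rates}. Appendix~\ref{axial} verifies the weak formulation and the energy equality. Proposition~\ref{pipe} is proved.\qed

\subsection{Smooth data and consequences}
\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(ii)} and \textup{(iii)}]
Choose a smooth function $\Theta$ that vanishes on $[0,1]$, takes values in $(0,1]$ on $(1,\infty)$, and equals one on $[2,\infty)$. Let $\rho_0$ be the multiple of $\Theta(|x|/R_0)$ with mean $r$, and take $U_0=0$. Then $\|\rho_0-r\|_2\le CR_0$, so \eqref{small} holds for small $R_0$ and $a=\delta R_0$.

In each regime there is a smooth invariant $g_0$ of mass $M$ with the required properties. In (B) this uses that the admissible set has volume $\pi^2a^4>a^4$. Multiply $g_0$ by a smooth probability density in $\eta$ with mean $\bar\eta$ and support in $[\bar\eta/2,3\bar\eta/2]$. Then \eqref{drift} holds, and $E(0)\to0$ as $R_0,\bar\eta\to0$.

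Proposition~\ref{pipe} now applies, and $s(t)\to0$ gives $n(t)\rightharpoonup M\delta_0$. In regime (A), $\alpha/\kappa<2\alpha/k$, which proves (ii). In regime (B), both $\kappa$ and $\kappa+\theta=1-\kappa$ tend to $1/2$ as $m\to0$. This proves (iii).
\end{proof}

\begin{remark}
If $M<2\pi\mu$, then \eqref{upper} gives $\int_0^\infty\iint|v|f<\infty$ for every solution. The mean distance travelled by a particle is then finite. If $M>4\pi\mu$, take regime (B) with $\lambda$ so large that $\alpha\le2\kappa$. By \eqref{rates}, the mean axial displacement on the covering cylinder tends to infinity, although the velocities align.
\end{remark}

\begin{remark}
The particles in Proposition~\ref{pipe} never meet the gas. The same solutions therefore solve the system with the drag $\mathsf k(\rho)(U-v)$ whenever $\mathsf k(0)=1$. The drag $\rho(U-v)$ of \cite{LS,Teng} is different. In a smooth radial flow with that drag, a trajectory away from the wall satisfies
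\[
 \frac{\mathrm d}{\mathrm dt}\Big(X\cdot V+\int_0^{|X|}\rho(t,z)z\dd z\Big)=|V|^2 .
\]
This is a radial counterpart of the conserved label in \cite{Teng}. A particle that avoids the wall and at some time moves outward cannot come to rest on the axis. We make no claim about the decay rate for that drag.
\end{remark}

\appendix
\section{Construction and energy equality}\label{construction}
\subsection{Weak formulation}\label{weak}
A finite-energy weak solution consists of $\rho\ge0$, $f\ge0$ and $U\in L^2_{\rm loc}([0,\infty);H^1_0(\Omega))$, with $H^1$ in place of $H^1_0$ on the torus. We require the following properties.

\smallskip\noindent(a) The continuity and momentum equations hold in distributions with their initial data. The continuity equation holds for tests on $\overline\Omega$, and in renormalized form for every $b\in C^1([0,\infty))$ such that $b$ and $\rho b'$ are bounded.

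\smallskip\noindent(b) The kinetic equation holds with its initial datum for $C^1$ tests that have compact support in $(t,v)$ and are invariant under reflection at the wall.

\smallskip\noindent(c) Both masses are conserved. On the torus, so is the total momentum.

\smallskip\noindent(d) For $t'=0$ and for a.e.\ $t'>0$, we have $E(t)+\int_{t'}^tD\le E(t')$ for a.e.\ $t>t'$.

\smallskip\noindent(e) The transverse marginal satisfies the maximum principle of its transport equation,
\begin{equation}\label{gbound}
 \|g(t)\|_\infty\le e^{2t}\|g_0\|_\infty .
\end{equation}
For the gas this is the class of \cite{FNP}. Solutions of this type for related compressible fluid--kinetic systems are constructed in \cite{MV,GY}.

\subsection{Local solutions of the reduced problem}
Let $Y(t,z)$ be the radius of the gas particle issued from the radius $z\in[R_0,1]$, and let $q=Y_t$. Then
\[
 R=Y(t,R_0),\qquad\rho=\frac{\rho_0z}{YY_z},\qquad\dv u=d_Yq:=\frac qY+\frac{q_z}{Y_z}.
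\]
Put $\mathcal V=\{\psi\in H^1(R_0,1):\psi(1)=0\}$ and $\mathcal H=L^2(\rho_0z\dd z)$. With $S=\nu\,d_Yq-p$, the momentum equation in \eqref{reduced} is $\rho_0zq_t=YS_z$. Its boundary condition is
\begin{equation}\label{hdef}
 S(t,R_0)=-2\nu h,\qquad h=\frac{\ell_0-q(t,R_0)/R}{1-\ell_1}.
\end{equation}
The weak form is
\begin{equation}\label{lagr}
 (q_t,\psi)_{\mathcal H}+\mathfrak a(q,\psi)=\mathfrak b(\psi)\qquad\text{for all }\psi\in\mathcal V,
\end{equation}
where
\begin{align*}
 \mathfrak a(q,\psi)&=\nu\int_{R_0}^1d_Yq\;d_Y\psi\;YY_z\dd z+\frac{2\nu}{1-\ell_1}\,q(R_0)\psi(R_0),\\
 \mathfrak b(\psi)&=\int_{R_0}^1p\;d_Y\psi\;YY_z\dd z+\frac{2\nu\ell_0R}{1-\ell_1}\,\psi(R_0).
\end{align*}

\begin{lemma}\label{local}
At some initial time, let $Y\in W^{1,\infty}$ satisfy $Y(1)=1$, with $Y$ and $Y_z$ bounded away from zero. Let $q\in\mathcal V$, let $(X,V)$ be a configuration, and assume $|\ell|\le1/2$. Then \eqref{reduced}, \eqref{char} has a solution on a time interval of positive length, with
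\[
 q\in L^\infty_t\mathcal V\cap L^2_tW^{1,\infty},\qquad q_t\in L^2_t\mathcal H,\qquad h\in L^\infty_t .
\]
The length depends only on $R_0$, $\rho_0$, the parameters, and bounds for $\|Y\|_{W^{1,\infty}}$, $1/Y$, $1/Y_z$, $\|q\|_{\mathcal V}$, $|X|+|V|$ and $\|g\|_\infty$. The function \eqref{Phi} satisfies, in integrated form between any two times,
\begin{equation}\label{Phiineq}
 \Phi'+\int\rho|\dot u|^2\le C\int_{|x|>R}(|d|+p)|\nabla u|^2+CR^2\phi^2+C|\dot\ell|R^2(1+\phi^2),
\end{equation}
where $C$ depends only on $\nu$ and $\gamma$.
\end{lemma}
\begin{proof}
Consider pairs $(\hat q,\hat u)$, with $\hat q(t)\in\mathcal V$ and $\hat u(t)$ a radial field on $\R^2$, such that
\[
 \int_0^T\big(\|\hat q\|_{W^{1,\infty}}^2+\|\nabla\hat u\|_\infty^2\big)\dd t\le N^2 .
\]
This set is complete for the distance induced by $\|\hat q\|_{L^2\mathcal V}+\|\hat u/(1+|x|)\|_{L^2L^\infty}$. Given such a pair, move $Y$ with velocity $\hat q$ and the particles with the drag $\hat u(X)-V$. Take $T$ small in terms of $N$. Then the initial bounds on $Y$, $X$, $V$ and $g$ persist up to a factor two. The quantity $I(X)$ is bounded by \eqref{cap2}, and $|\ell|\le3/4$ by \eqref{gamma}. The form $\mathfrak a$ is symmetric and uniformly coercive on $\mathcal V$. Both $\mathfrak a$ and $\mathfrak b$ are absolutely continuous in time, with total variation at most one.

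Solve the linear problem \eqref{lagr} by Galerkin's method. Testing with $q_t$ and passing to the limit gives
\begin{equation}\label{galerkin}
 \frac{\mathrm d}{\mathrm dt}\Big(\tfrac12\mathfrak a(q,q)-\mathfrak b(q)\Big)+\|q_t\|_{\mathcal H}^2
 \le\tfrac12\dot{\mathfrak a}(q,q)-\dot{\mathfrak b}(q)
\end{equation}
in integrated form. The right side converges because the approximations are bounded in $L^\infty\mathcal V$ and converge in $L^2\mathcal V$. The linear solution is unique and weakly continuous in $\mathcal V$, so the integration may start at any time.

Thus $q$ is bounded in $L^\infty\mathcal V$ and $q_t$ in $L^2\mathcal H$, independently of $N$. The identity $YS_z=\rho_0zq_t$ bounds $S$ in $L^2H^1\subset L^2L^\infty$. It follows that $q$ is bounded in $L^2W^{1,\infty}$. Define $h$ by \eqref{hdef} and $u^h$ by \eqref{uh}. By Lemma~\ref{cavity}, the map $(\hat q,\hat u)\mapsto(q,u^h)$ preserves our set when $N$ is large.

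Take two pairs at distance $\Delta$. The corresponding $Y$ differ by at most $C_N\sqrt T\Delta$ in $L^\infty H^1$. The same bound holds uniformly for $(X,V)$, and hence for $\ell_0,\ell_1$ by \eqref{gamma}. Subtracting the two equations \eqref{lagr} produces a source whose norm in $\mathcal V^*$ is at most
\[
 C_N\sqrt T\,\Delta\,\big(1+\|q(t)\|_{W^{1,\infty}}\big).
\]
Testing with the difference of the solutions bounds that difference by $C_N\sqrt T\Delta$ in $L^2\mathcal V$. By \eqref{hdef}, \eqref{gamma} and \eqref{kernel}, the same bound holds for $h$ in $L^2$ and for $u^h$ in our distance. The map is therefore a contraction for small $T$.

At the fixed point $\Phi=2\pi(\frac12\mathfrak a(q,q)-\mathfrak b(q))$. The coefficients evolve by
\[
 (\partial_td_Y)q=-|\nabla u|^2,\qquad\partial_t(YY_z)=YY_z\,d,\qquad p_t=-\gamma p\,d,\qquad\dot R=\phi R .
\]
Inserting these relations in \eqref{galerkin} proves \eqref{Phiineq}.
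\end{proof}

Since $YY_z=z\exp\int_0^td$ and $R\le Y\le1$, bounds on $1/R$, $\int\|d\|_\infty\dd t$ and $\|\nabla\tilde u\|_2$ control $Y$ and $q$ as the lemma requires. The bound on $g$ follows from the Jacobian $e^{-2t}$. This is the continuation criterion used in Section~\ref{axis}.

\subsection{The axial component and the energy equality}\label{axial}
Pull $w$ back by the flow of $\tilde u$, which is bi-Lipschitz on bounded time intervals. The first form in \eqref{forms} then becomes independent of time, with weight $\rho_0$. It is nonnegative and bounded on $H^1_0(B_1)\times L^2(f_0)$. Since $n$ is bounded on finite time intervals, $\mathfrak d$ is measurable in time, bounded and coercive on this space.

For such a pair of forms, Lions' theorem for degenerate linear equations \cite[Section III.3]{Showalter} gives a unique solution of
\[
 \frac{\mathrm d}{\mathrm dt}\langle\bw,\cdot\rangle+\mathfrak d(\bw,\cdot)=0,\qquad
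 \langle\bw(0),\cdot\rangle=\langle(w_0,\eta),\cdot\rangle
\]
that is locally square integrable in time. For this solution $\|\bw\|^2$ is absolutely continuous and \eqref{axeq} holds. Uniqueness makes $w$ radial. Tests with only a particle component give $\dot W=w(X)-W$. Tests with only a fluid component give the axial momentum equation.

Define $u=u^h$ in the cavity, and let $f(t)$ be the image of $f_0$ under $(X,V,W)$. The field $u$ belongs to $L^2_{\rm loc}W^{1,\infty}$ and transports $\rho$. This gives the continuity equation, its renormalized form and \eqref{gbound}. The kinetic equation holds by construction, and no particle reaches the wall. Both $u$ and $\nu\dv u-p$ are continuous across $|x|=R$. Hence \eqref{inner} and \eqref{reduced} combine to
\[
 \rho\dot u=\nabla(\nu\dv u-p)+F\qquad\text{in }B_1,
\]
which is the transverse momentum equation. Testing it with $u$, and using \eqref{char}, gives
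\[
 E_{\rm g}'=-\nu\|\dv u\|_2^2+\int F\cdot u,\qquad
 \frac{\mathrm d}{\mathrm dt}\frac12\iint|\xi|^2g=-\iint|\xi-u|^2g-\int F\cdot u .
\]
Since $u$ is radial, $\|\dv u\|_2=\|\nabla u\|_2$. Adding these two identities and the second identity in \eqref{axeq} yields $E(t)+\int_0^tD=E(0)$ for every $t\ge0$.

\section{Periodic data}\label{periodic}
Let $\Omega=\T^2$. The solution class is invariant under Galilean transformations, and we have chosen the frame with zero total momentum. Let $\bar U=(\bar u,\bar w)$ be the spatial mean of $U$. The kinetic energy is smallest in the frame of zero momentum, so
\[
 \int\rho|U|^2+\iint|v|^2f\le\int\rho|U-\bar U|^2+\iint|v-\bar U|^2f .
\]
Inequality \eqref{cap1} and Sobolev's inequality apply to $U-\bar U$. This gives \eqref{kin} with the same coefficient $\tau/\alpha$.

For the internal energy take $\mathcal B=\nabla\Delta^{-1}$. This operator commutes with translations. With the mean removed inside the bracket,
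\[
 Z_t+u\cdot\nabla Z=\mathcal B\big[-\dv\big(b(u-\bar u)\big)+(b-\rho b')\dv u\big]+(u-\bar u)\cdot\nabla Z .
\]
Only $u-\bar u$ and its derivatives occur on the right, so \eqref{Z} still holds. The rest of Section~\ref{alldata} is unchanged. This proves Theorem~\ref{main}\,(i) and Corollary~\ref{limit} on the torus.

\end{document}
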